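\documentclass{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\ve}{\varepsilon}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\no}[1]{{:}#1{:}}
\allowdisplaybreaks

\begin{document}
\title{A short construction of the homomorphism from the affine Yangian to non-rectangular $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
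\maketitle
\begin{abstract}
Ueda showed that a composite of coproducts, edge contractions and evaluation maps for affine Yangians factors through the universal enveloping algebra of a non-rectangular $W$-algebra of type $A$. We give a short proof, which treats all unimodal sequences of column heights at once. We replace the Cartan generators of the affine Yangian by elements which are fixed by the edge contraction, and whose coproduct and evaluation are given by modes of quadratic fields. Their images can then be read off as modes of elements of the $W$-algebra.
\end{abstract}
\textbf{keyword}: affine Yangian, $W$-algebra, edge contraction, Miura map

\section{Introduction}

The affine Yangian $Y_{\hbar,\ve}(\hsl(n))$ of Guay \cite{Gu} is a two-parameter affine counterpart of Drinfeld's Yangian \cite{D}. It comes with three kinds of homomorphisms: the coproduct $\Delta$ (Guay \cite{Gu}, Guay-Nakajima-Wendlandt \cite{GNW}), the evaluation map $\ev$ to a completion of $U(\widehat{\gl}(n))$ (Guay \cite{Gu}, Kodera \cite{K}), and the edge contraction $\Psi$ to an affine Yangian of higher rank (Ueda \cite{U10}).

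These maps connect affine Yangians with $W$-algebras. The model is the finite case, studied by Brundan-Kleshchev \cite{BK} and De Sole-Kac-Valeri \cite{DKV}. Kodera-Ueda \cite{KU} proved that the iterated coproduct followed by evaluation maps takes values in the universal enveloping algebra of a rectangular $W$-algebra. In the non-rectangular case, Ueda first obtained a homomorphism by checking the defining relations \cite{U7}, and then extended the method of \cite{KU} by inserting edge contractions \cite{U11}.

Let us state the main theorem of \cite{U11}. Throughout the article, we fix $\hbar,k\in\mathbb{C}$ and integers
\begin{equation*}
q_1\leq\cdots\leq q_v\geq\cdots\geq q_l,\qquad N=q_1+\cdots+q_l,\qquad n=\min_r q_r\geq3,
\end{equation*}
and we put $\alpha_r=k+N-q_r$ and $\gamma_r=\alpha_{r+1}+\cdots+\alpha_l$. Let $f\in\gl(N)$ be the nilpotent element of the pyramid with column heights $q_1,\dots,q_l$. The Miura map gives an embedding
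\begin{equation*}
\widetilde{\mu}\colon\cU(\cW^k(\gl(N),f))\hookrightarrow\widehat{\bigotimes}_{1\leq r\leq l}U(\widehat{\gl}(q_r)).
\end{equation*}
Applying $\Delta$ and $\Psi$ alternately, one obtains a map $\Delta^l$ from the affine Yangian of $\hsl(n)$ to the completed tensor product of those of $\hsl(q_1),\dots,\hsl(q_l)$ (see Section~\ref{sec:main}).

\begin{Theorem}[Theorems 1.1, 8.1 and 8.2 in \cite{U11}]\label{A}
Let $\ve=\hbar(k+N-n)$ and $a_r=\hbar(\frac{q_r-n}{2}-\gamma_r)$. There is exactly one homomorphism
\begin{equation*}
\Phi\colon Y_{\hbar,\ve}(\hsl(n))\to\cU(\cW^k(\gl(N),f))\quad\text{such that}\quad
\widetilde{\mu}\circ\Phi=\Big(\bigotimes_{1\leq r\leq l}\ev_{q_r}^{a_r}\Big)\circ\Delta^l.
\end{equation*}
\end{Theorem}

The proof in \cite{U11}, which is written out for $q_1\geq\cdots\geq q_l$, starts from a formula for $\Phi(H_{i,1})$ known in advance. It expands both sides into thirty-two sums and matches them in eight groups. The generalization in \cite{U12} follows the same pattern, and the alternative argument in \cite{U9} rests on the computation of \cite{U7}.

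In this article, we avoid this matching by a change of generators. We add one explicit series to $H_{i,1}$ and obtain an element $T_i$ with the following properties, each of which takes a few lines to prove:
\begin{enumerate}
\item $\Delta(T_i)-T_i\otimes1-1\otimes T_i$ is a mode of a field of weight two (Lemma~\ref{Lco});
\item $\ev(T_i)$ is a mode of a field of weight two (Lemma~\ref{Lev});
\item $\Psi(T_i)=T_i$ (Lemma~\ref{Lpsi}).
\end{enumerate}
Thus the edge contractions drop out, and the image of $T_i$ has one term for each column and one for each pair of columns. The total is a mode of an element of the $W$-algebra, by a telescoping sum which is the same for every row of the pyramid. No formula for $\Phi$ is needed beforehand; the one in \cite{U11} comes out at the end (Remark~\ref{explicit}).

The strategy of factoring through the Miura map is due to \cite{KU} and \cite{U11}. As in \cite{U11}, we quote the existence of $\Delta$, $\ev$ and $\Psi$, which is needed to state Theorem~\ref{A}. We use no result proved in \cite{KU}, \cite{U7} or \cite{U11}. The element $T_i$ is a one-sided variant of the element $J(h_i)$ of \cite{GNW}, which is itself not fixed by $\Psi$. Property 3 has a finite analogue: the corresponding embedding of Yangians in \cite{BK0} merely shifts the indices of the inverse matrix $T(u)^{-1}$. Our weight two element differs from Ueda's $-W^{(2)}_{i,i}$ by products of currents. His verification also telescopes, and the added products make it unnecessary to separate long and short rows. Finally, the injectivity of $\widetilde{\mu}$ is treated as known in \cite{KU} and \cite{U11}. For completeness we prove it in the appendix, which a reader who accepts it can skip.

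\section{Affine Yangian}
We use the same presentation and parameters as \cite{U11}. For $q\geq3$, let $(a_{i,j})_{0\leq i,j\leq q-1}$ be the Cartan matrix of $\hsl(q)$. Put $b_{0,q-1}=-b_{q-1,0}=\ve+\frac{q}{2}\hbar$, and $b_{i,j}=0$ for all other pairs.
\begin{Definition}
The algebra $Y_{\hbar,\ve}(\hsl(q))$ has generators $X^\pm_{i,r},H_{i,r}$ $(0\leq i\leq q-1,\ r=0,1)$ and the following relations, in which $\widetilde{H}_{i,1}=H_{i,1}-\frac{\hbar}{2}H_{i,0}^2$:
\begin{gather*}
[H_{i,r},H_{j,s}]=0,\qquad [X^+_{i,r},X^-_{j,s}]=\delta_{i,j}H_{i,r+s}\quad(r+s\leq1),\\
[H_{i,0},X^\pm_{j,r}]=\pm a_{i,j}X^\pm_{j,r},\qquad
[\widetilde{H}_{i,1},X^\pm_{j,0}]=\pm a_{i,j}(X^\pm_{j,1}+b_{i,j}X^\pm_{j,0}),\\
[X^\pm_{i,1},X^\pm_{j,0}]-[X^\pm_{i,0},X^\pm_{j,1}]
=\pm a_{i,j}\frac{\hbar}{2}(X^\pm_{i,0}X^\pm_{j,0}+X^\pm_{j,0}X^\pm_{i,0})+b_{i,j}[X^\pm_{i,0},X^\pm_{j,0}],\\
(\ad X^\pm_{i,0})^{1-a_{i,j}}(X^\pm_{j,0})=0\quad(i\neq j).
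\end{gather*}
\end{Definition}
The second and fourth relations show that the elements $X^\pm_{j,0}$, together with the $\widetilde{H}_{i,1}$ for $i\neq0$, generate this algebra. It is graded by $\deg X^\pm_{0,r}=\pm1$, the other generators having degree zero.

The standard degreewise completion of a graded algebra $A$ is
\begin{equation*}
\widetilde{A}=\bigoplus_{d}\varprojlim_M\Big(A_d\Big/\sum_{r>M}A_{d-r}A_r\Big),
\end{equation*}
and $\widehat{\otimes}$ denotes this completion of a tensor product. All the homomorphisms of associative algebras below preserve degrees, so we extend them to the completions by continuity.

For $q\geq n$, we abbreviate $Y_q=Y_{\hbar,\hbar(k+N-q)}(\hsl(q))$. We index the matrix units $E_{u,v}$ of $\gl(q)$ by
\begin{equation*}
I_q=\{n-q+1,\dots,n-1,n\}.
\end{equation*}
Thus $I_n=\{1,\dots,n\}$, and $I_q$ grows downwards as $q$ increases. We regard elements of $\hsl(q)$ as elements of $Y_q$ through the homomorphism
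\begin{equation*}
E_{i,i+1}\mapsto X^+_{i+q-n,0},\quad E_{i+1,i}\mapsto X^-_{i+q-n,0},\quad
E_{n,n-q+1}t\mapsto X^+_{0,0},\quad E_{n-q+1,n}t^{-1}\mapsto X^-_{0,0}.
\end{equation*}
For $1\leq i<n$, we put $h_i=E_{i,i}-E_{i+1,i+1}$ and $K_i=\widetilde{H}_{i+q-n,1}\in Y_q$. If an expression $A_i$ is defined for $1\leq i\leq n$, we write
\begin{equation*}
\nabla A_i=A_i-A_{i+1}.
\end{equation*}
For $1\leq i\leq n$, consider the following set of pairs of opposite root vectors:
\begin{equation*}
P_i=\{(x,y)=(E_{i,u}t^m,E_{u,i}t^{-m})\mid u\in I_q\setminus\{i\},\ m\in\mathbb{Z}\}.
\end{equation*}
Let $P_i^+$ consist of the pairs in which $x$ is positive, that is, $m>0$, or $m=0$ and $u>i$. Let $P_i^-$ be its complement. A sum over one of these sets always runs over the pair $(x,y)$.
\begin{Definition}
For $1\leq i<n$, we define $T_i\in\widetilde{Y}_q$ by
\begin{equation*}
T_i=K_i+\hbar R_i,\qquad R_i=\Big(n-\frac{i}{2}\Big)h_i+\nabla\sum_{P_i^+}yx.
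\end{equation*}
\end{Definition}
The series $R_i$ converges in the completion of $U(\hsl(q))$. We use the same symbols for every $q\geq n$.

\section{The coproduct for the affine Yangian}
We write $\square(z)=z\otimes1+1\otimes z$. The theorems quoted in this section and the next two are stated in the normalization of Sections 3--5 of \cite{U11}, with our indices.
\begin{Theorem}[Theorem 4.9 and Section 7 in \cite{GNW}]
There is a homomorphism $\Delta\colon Y_q\to Y_q\widehat{\otimes}Y_q$ such that $\Delta(z)=\square(z)$ for $z\in\hsl(q)$ and
\begin{equation}\label{co}
\Delta(K_i)=\square(K_i)+\hbar\nabla\Big(\sum_{P_i^-}x\otimes y-\sum_{P_i^+}y\otimes x\Big).
\end{equation}
\end{Theorem}
\begin{Lemma}\label{Lco}
We have $\Delta(T_i)=\square(T_i)+\hbar\nabla\sum_{P_i}x\otimes y$.
\end{Lemma}
\begin{proof}
Sum the identity $\Delta(yx)=\square(yx)+y\otimes x+x\otimes y$ over $P_i^+$. The terms $y\otimes x$ cancel the second sum in \eqref{co}, and the terms $x\otimes y$ complete the first sum to a sum over $P_i$.
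\end{proof}

\section{The evaluation map for the affine Yangian}
Let $V$ be a vertex algebra graded by conformal weight. We write $\partial$ for its translation operator and $\no{vw}$ for $v_{(-1)}w$. Its universal enveloping algebra $\cU(V)$ (\cite{MNT}) is the degreewise complete algebra generated topologically by the modes $vt^m=v_{(m)}$, subject to the Borcherds identities and $|0\rangle t^{-1}=1$. If $v$ has weight $p$, then $vt^m$ has degree $m+1-p$. In $\cU(V)$ we have
\begin{equation}\label{mode}
(\partial v)t=-vt^0,\qquad \no{vw}\,t=\sum_{m>0}vt^{-m}\,wt^m+\sum_{m\leq0}wt^m\,vt^{-m}.
\end{equation}
Let $V_q$ be the universal affine vertex algebra of $\gl(q)$ with the form
\begin{equation*}
\kappa_q(A,B)=(k+N-q)\tr(AB)+\tr(A)\tr(B).
\end{equation*}
We identify a Lie algebra element $A$ with the vector $A[-1]|0\rangle$, and we abbreviate the mode $At^0$ to $A$. The algebra $\cU(V_q)$ is the completion of $U(\widehat{\gl}(q))$ at level $\kappa_q$.
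\begin{Theorem}[Theorem 3.8 in \cite{K}]
For $a\in\mathbb{C}$, there is a homomorphism $\ev_q^a\colon Y_q\to\cU(V_q)$ which is the natural map on $\hsl(q)$ and satisfies
\begin{equation}\label{ev}
\ev_q^a(K_i)=\Big(a-\frac{i+q-n}{2}\hbar\Big)h_i
+\hbar\nabla\Big(\sum_{P_i^-}xy+\frac12E_{i,i}^2+\sum_{m>0}E_{i,i}t^{-m}E_{i,i}t^m\Big).
\end{equation}
\end{Theorem}
Formula \eqref{ev} is the usual formula for the image of $H_{i+q-n,1}$ with $\frac{\hbar}{2}h_i^2$ subtracted. The theorem is usually stated for $\hbar\neq0$. For $\hbar=0$ it is immediate: send $X^\pm_{j,1}$ and $H_{j,1}$ to $aX^\pm_{j,0}$ and $aH_{j,0}$.
\begin{Lemma}\label{Lev}
We have
\begin{equation*}
\ev_q^a(T_i)=\Big(a-\frac{q-n}{2}\hbar\Big)h_i
+\hbar\nabla\Big(\sum_{u\in I_q\setminus\{i\}}\no{E_{u,i}E_{i,u}}+\frac12\no{E_{i,i}E_{i,i}}\Big)t.
\end{equation*}
\end{Lemma}
\begin{proof}
By \eqref{mode}, the last two terms in the bracket of \eqref{ev} add up to $\frac12\no{E_{i,i}E_{i,i}}\,t$. Again by \eqref{mode}, the sums $\sum_{P_i^-}xy+\sum_{P_i^+}yx$ and $\sum_{u\neq i}\no{E_{u,i}E_{i,u}}\,t$ differ only in the order of the two factors when $m=0$ and $u>i$. Their difference is therefore $\sum_{u>i}[E_{u,i},E_{i,u}]=\sum_{u>i}(E_{u,u}-E_{i,i})$. Applying $\nabla$, we obtain
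\begin{equation}\label{order}
\nabla\Big(\sum_{P_i^-}xy+\sum_{P_i^+}yx\Big)=\nabla\sum_{u\neq i}\no{E_{u,i}E_{i,u}}\,t-(n-i)h_i.
\end{equation}
The lemma follows, since $-\frac{i+q-n}{2}+(n-\frac i2)-(n-i)=-\frac{q-n}{2}$.
\end{proof}

\section{The edge contraction for the affine Yangian}
\begin{Theorem}[Theorem 3.1 in \cite{U10}]
For $n\leq q\leq q'$, there is a homomorphism $\Psi\colon Y_q\to\widetilde{Y}_{q'}$ which extends the inclusion $\hsl(q)\subset\hsl(q')$ given by $I_q\subset I_{q'}$ and satisfies
\begin{equation}\label{psi}
\Psi(K_i)=K_i+\hbar\nabla\sum_{u\in I_{q'}\setminus I_q}\ \sum_{m>0}E_{u,i}t^{-m}E_{i,u}t^m.
\end{equation}
\end{Theorem}
For $q=q'$, the map $\Psi$ is the identity.
\begin{Lemma}\label{Lpsi}
We have $\Psi(T_i)=T_i$.
\end{Lemma}
\begin{proof}
Every $u\in I_{q'}\setminus I_q$ is smaller than $1$. Hence, when $q$ is replaced by $q'$, the set $P_i^+$ gains exactly the pairs with $u\in I_{q'}\setminus I_q$ and $m>0$. These are the terms supplied by \eqref{psi}.
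\end{proof}

\section{$W$-algebras of type $A$}
The pyramid consists of the $N$ boxes $(u,r)$ with $1\leq r\leq l$ and $u\in I_{q_r}$. The box $\lambda=(u,r)$ lies in the row $u$ and in the column $\col\lambda=r$. Its neighbours are $\hat{\lambda}=(u,r+1)$ and $\tilde{\lambda}=(u,r-1)$. Since $(q_r)$ is unimodal, each row $u$ occupies an interval $C_u$ of columns. For $u\in I_n$, this interval contains all the columns. \emph{A symbol which refers to a box outside the pyramid is zero.}

We index the matrix units $e_{\lambda,\nu}$ of $\gl(N)$ by boxes and take $f=\sum_\lambda e_{\hat{\lambda},\lambda}$. Let $\mathfrak{g}_{-j}$ be the span of the $e_{\lambda,\nu}$ with $\col\lambda-\col\nu=j$, and let $\mathfrak{b}=\bigoplus_{j\geq0}\mathfrak{g}_{-j}$. Let $\mathfrak{a}$ be the semidirect sum of $\mathfrak{b}$ and an odd abelian copy of the $\mathfrak{b}$-module $\bigoplus_{j>0}\mathfrak{g}_{-j}$, with basis $\psi_{\lambda,\nu}$ $(\col\lambda>\col\nu)$. We put $\psi_{\lambda,\nu}=0$ if $\col\lambda=\col\nu$. The form $\kappa=\bigoplus_r\kappa_{q_r}$ on $\mathfrak{g}_0=\bigoplus_r\gl(q_r)$ is extended by zero to $\mathfrak{b}$ and $\mathfrak{a}$.

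We use the Kac-Wakimoto realization of the $W$-algebra \cite{KW}, which is also the definition adopted in \cite{U11}. Let $d_0\colon V^\kappa(\mathfrak{b})\to V^\kappa(\mathfrak{a})$ be the odd derivation of universal affine vertex algebras given by
\begin{align}
d_0e_{\lambda,\nu}&=\sum_{\col\lambda>\col\rho\geq\col\nu}\no{e_{\rho,\nu}\psi_{\lambda,\rho}}
-\sum_{\col\lambda\geq\col\rho>\col\nu}\no{\psi_{\rho,\nu}e_{\lambda,\rho}}\nonumber\\
&\quad+\alpha_{\col\lambda}\partial\psi_{\lambda,\nu}+\psi_{\hat{\lambda},\nu}-\psi_{\lambda,\tilde{\nu}}.\label{d0}
\end{align}
\begin{Definition}
We put $\cW=\cW^k(\gl(N),f)=\ker d_0$, graded by giving $\mathfrak{g}_{-j}$ the weight $j+1$. The Miura map $\mu$ is the restriction to $\cW$ of the projection $V^\kappa(\mathfrak{b})\to V^\kappa(\mathfrak{g}_0)=\bigotimes_rV_{q_r}$, and $\widetilde{\mu}$ is the induced map of universal enveloping algebras.
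\end{Definition}
Let us abbreviate
\begin{equation*}
e^r_{u,v}=e_{(u,r),(v,r)},\qquad \psi^r_{u,v}=\psi_{(u,r+1),(v,r)},\qquad f_i=\sum_{r<l}e_{(i,r+1),(i,r)}.
\end{equation*}
We also write $e^r_{u,v}$ for $E_{u,v}$ placed in the $r$-th factor of a tensor product.
\begin{Theorem}\label{closed}
For $i,j\in I_n$, the $W$-algebra $\cW$ contains
\begin{equation*}
J_{i,j}=\sum_re^r_{i,j}\qquad\text{and}\qquad
S_i=\sum_u\sum_{r\geq s}\no{e^r_{u,i}e^s_{i,u}}+\sum_r\gamma_r\partial e^r_{i,i}-f_i,
\end{equation*}
where $u$ runs over all rows.
\end{Theorem}
\begin{proof}
If the column $r$ meets the rows $u$ and $v$, then \eqref{d0} gives $d_0e^r_{u,v}=\psi^r_{u,v}-\psi^{r-1}_{u,v}$. We have $\psi^r_{u,i}=0$ for $r=\max C_u$, and $\psi^{s-1}_{i,u}=0$ for $s=\min C_u$. Hence, for $p\in C_u$,
\begin{equation*}
d_0\sum_{r\geq p}e^r_{u,i}=-\psi^{p-1}_{u,i},\qquad d_0\sum_{s\leq p}e^s_{i,u}=\psi^p_{i,u}.
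\end{equation*}
The second formula with $u=j$ and $p=l$ says that $d_0J_{i,j}=0$. The two formulas and the Leibniz rule give
\begin{equation}\label{d1}
d_0\sum_u\sum_{r\geq s}\no{e^r_{u,i}e^s_{i,u}}
=\sum_u\sum_p\big(\no{e^p_{u,i}\psi^p_{i,u}}-\no{\psi^{p-1}_{u,i}e^p_{i,u}}\big).
\end{equation}
Since $\gamma_r-\gamma_{r+1}=\alpha_{r+1}$, we also have
\begin{equation}\label{d2}
d_0\sum_r\gamma_r\partial e^r_{i,i}=\sum_{r<l}\alpha_{r+1}\partial\psi^r_{i,i}.
\end{equation}
To compute $d_0f_i$, sum \eqref{d0} over $\lambda=(i,r+1)$, $\nu=(i,r)$ with $r<l$. The first two terms give the right hand side of \eqref{d1}, the third gives that of \eqref{d2}, and the last two telescope to zero. Thus $d_0S_i=0$.
\end{proof}
The assignment $E_{i,j}\mapsto J_{i,j}$ is the diagonal embedding of $\gl(n)$ into $\mathfrak{g}_0$. Hence $E_{i,j}t^m\mapsto J_{i,j}t^m$ defines a homomorphism $\iota$, of level $\sum_r\alpha_r$, from the completion of $U(\hsl(n))$ to $\cU(\cW)$.

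\section{A homomorphism from the affine Yangian to $\cU(\cW^k(\gl(N),f))$}\label{sec:main}
For an interval $C$ of columns, put $q_C=\min_{r\in C}q_r$. We define
\begin{equation*}
\Delta_C\colon Y_{q_C}\to\widehat{\bigotimes}_{r\in C}Y_{q_r}
\end{equation*}
recursively, starting from the identity map when $C$ is a single column. By unimodality, $C$ has an endpoint $p$ with $q_p=q_C$. Choose one, put $C'=C\setminus\{p\}$ and set
\begin{equation*}
\Delta_C=\begin{cases}
((\Delta_{C'}\circ\Psi)\otimes\id)\circ\Delta&\text{ if }p=\max C,\\
(\id\otimes(\Delta_{C'}\circ\Psi))\circ\Delta&\text{ if }p=\min C,
\end{cases}
\end{equation*}
where $\Psi$ goes from $Y_{q_C}$ to $\widetilde{Y}_{q_{C'}}$. The map in Theorem~\ref{A} is $\Delta^l=\Delta_{\{1,\dots,l\}}$. Clearly $\Delta_C$ is the diagonal map on $\hsl(q_C)$. Together with the next lemma, this shows that $\Delta^l$ does not depend on the choices.
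\begin{Lemma}\label{iter}
Let $T_i^{(r)}$ denote $T_i$ placed in the factor $Y_{q_r}$. Then
\begin{equation*}
\Delta_C(T_i)=\sum_{r\in C}T_i^{(r)}
+\hbar\nabla\sum_{\substack{r,s\in C\\ r>s}}\ \sum_{u\neq i}\ \sum_{m\in\mathbb{Z}}e^s_{i,u}t^m\,e^r_{u,i}t^{-m}.
\end{equation*}
\end{Lemma}
\begin{proof}
We use induction on $|C|$ and expand $\Delta(T_i)$ by Lemma~\ref{Lco}. Since $\Psi(T_i)=T_i$, the term $\square(T_i)$ contributes $\Delta_{C'}(T_i)+T_i^{(p)}$. The rows which the column $p$ shares with any other column of $C$ are exactly those in $I_{q_C}$. Hence $\hbar\nabla\sum_{P_i}x\otimes y$ contributes exactly the terms with $p\in\{r,s\}$.
\end{proof}
\begin{proof}[The proof of Theorem~\ref{A}]
Consider the homomorphism $\Theta=(\bigotimes_r\ev_{q_r}^{a_r})\circ\Delta^l$. We apply Lemma~\ref{Lev} to each $T_i^{(r)}$ in Lemma~\ref{iter}. By the choice of $a_r$, the linear term in the $r$-th factor is $-\hbar\gamma_r\nabla e^r_{i,i}=\hbar\nabla(\gamma_r\partial e^r_{i,i})t$. Different factors commute, so the sum over $m$ in Lemma~\ref{iter} equals $\no{e^r_{u,i}e^s_{i,u}}\,t$ by \eqref{mode}. Therefore
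\begin{equation*}
\Theta(T_i)=\hbar\nabla\Big(\sum_{u\neq i}\sum_{r\geq s}\no{e^r_{u,i}e^s_{i,u}}
+\frac12\sum_r\no{e^r_{i,i}e^r_{i,i}}+\sum_r\gamma_r\partial e^r_{i,i}\Big)t.
\end{equation*}
The middle term is $\sum_{r\geq s}\no{e^r_{i,i}e^s_{i,i}}-\frac12\no{J_{i,i}J_{i,i}}$, and the projection to $V^\kappa(\mathfrak{g}_0)$ kills $f_i$. By Theorem~\ref{closed}, the bracket is thus the image under $\mu$ of the element $S_i-\frac12\no{J_{i,i}J_{i,i}}$ of $\cW$.

On $\hsl(n)$ we have $\Theta=\widetilde{\mu}\circ\iota$. By continuity the same holds for $R_i$. Since $\widetilde{H}_{i,1}=T_i-\hbar R_i$ in $\widetilde{Y}_n$, we obtain
\begin{equation}\label{final}
\Theta(\widetilde{H}_{i,1})=\hbar\,\widetilde{\mu}\Big(\nabla\big(S_i-\tfrac12\no{J_{i,i}J_{i,i}}\big)t-\iota(R_i)\Big)\qquad(1\leq i<n).
\end{equation}
So $\Theta$ maps a set of generators of $Y_n$, and hence all of $Y_n$, into the image of $\widetilde{\mu}$. As $\widetilde{\mu}$ is injective (Theorem~\ref{inj}), $\Phi=\widetilde{\mu}^{-1}\circ\Theta$ is the unique homomorphism with the required property.
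\end{proof}
\begin{Remark}\label{explicit}
Up to the numbering of the rows, the elements used in \cite{U11} are $W^{(1)}_{i,j}=J_{i,j}$ and $W^{(2)}_{i,i}=\sum_{u\in I_n}\no{J_{u,i}J_{i,u}}-S_i$. The identity \eqref{order} for $q=n$ holds with $J$ in place of $E$, by the same proof. Substituting it into \eqref{final}, we find
\begin{equation*}
\Phi(\widetilde{H}_{i,1})=-\hbar\nabla W^{(2)}_{i,i}t-\frac{i}{2}\hbar\,\iota(h_i)
+\hbar\nabla\Big(\sum_{P_i^-}\iota(xy)+\frac12\no{J_{i,i}J_{i,i}}\,t\Big).
\end{equation*}
This is the formula in Section 8 of \cite{U11}, once two misprinted signs are corrected. The evaluation parameter is printed there as $-a_r$, and the term $\hbar W^{(1)}_{i,i}W^{(1)}_{i+1,i+1}$ of $\Phi(H_{i,1})$ is printed with a plus sign. The first two of the eight identities in the proof there require the signs given here.
\end{Remark}
\begin{Remark}
In \cite{U11}, the columns are sorted by decreasing height with a permutation $\sigma$ and are split off starting from $\sigma(l)$. The opposite coproduct is used for a column on the left, and the factors are reordered at the end. This gives our $\Delta^l$ when ties are broken so that each set $\{\sigma(1),\dots,\sigma(s)\}$ is an interval, which is how we read the definition. Any other way of breaking ties gives, up to the order of the factors, the map $\Delta^l$ of another unimodal arrangement of the same columns. Theorem~\ref{A} then applies with the Miura map and the parameters of that arrangement.
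\end{Remark}

\appendix
\section{The injectivity of $\widetilde{\mu}$}
The Miura map $\mu$ is injective (see \cite{A}, \cite{Ge} and \cite{Na}). The corresponding statement for $\widetilde{\mu}$ is used in \cite{KU} and \cite{U11} just as it is used above. We prove it by the usual method for $\mu$, namely by passing to the classical limit.

The symbol of an element of $V^\kappa(\mathfrak{b})$ is its image in Zhu's $C_2$-algebra $S(\mathfrak{b})$, obtained by discarding all terms with derivatives, and similarly for $\mathfrak{a}$ and $\mathfrak{g}_0$. By Theorem 4.1 in \cite{KW}, $\cW$ is strongly generated by finitely many homogeneous elements $w_a$ whose symbols $F_a$ have linear parts forming a basis of the centralizer of $f$. Let $p_a\in S(\mathfrak{g}_0)$ be the symbol of $\mu(w_a)$.
\begin{Lemma}\label{jac}
The differentials $dp_a$ are linearly independent at some point of $\mathfrak{g}_0^*$.
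\end{Lemma}
\begin{proof}
Define $\xi_z\in\mathfrak{b}^*$ by $\xi_z(e_{\lambda,\nu})=z\delta_{\lambda,\nu}\col\lambda$. The vectors $dF_a(\xi_z)\in\mathfrak{b}$ are independent for $z=0$, and hence for some $z\neq0$. The symbol of \eqref{d0}, evaluated at $\xi_z$, is
\begin{equation*}
z(\col\nu-\col\lambda)\psi_{\lambda,\nu}+\psi_{\hat{\lambda},\nu}-\psi_{\lambda,\tilde{\nu}}.
\end{equation*}
Let $y=\sum_jy_j$, with $y_j\in\mathfrak{g}_{-j}$, be a linear combination of the $dF_a(\xi_z)$. Since $d_0w_a=0$, the chain rule gives $jz\,y_j=[f,y_{j-1}]$ for $j\geq1$. Thus $y_0=0$ implies $y=0$. As $y_0$ is the same combination of the $dp_a(\xi_z|_{\mathfrak{g}_0})$, these are independent.
\end{proof}
\begin{Theorem}\label{inj}
The homomorphism $\widetilde{\mu}$ is injective for every $k$.
\end{Theorem}
\begin{proof}
Put $V=V^\kappa(\mathfrak{g}_0)$ and fix $M\geq0$. For $A=\cW$ or $V$, let $Q(A)$ be the quotient of $\cU(A)$ by the closed left ideal generated by the elements of degree greater than $M$. These ideals define the topology, and their intersection over all $M$ is zero. So it suffices to show that $Q(\cW)\to Q(V)$ is injective.

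Write $v(m)$ for the mode of $v$ of degree $m$. Filter $Q(A)$ by assigning to $v_1(m_1)\cdots v_j(m_j)$ the sum of the weights of $v_1,\dots,v_j$. On $\gr Q(A)$, all modes commute, the modes of derivatives vanish, and normally ordered products act as products of series. Hence $\gr Q(\cW)$ is a quotient of
\begin{equation*}
B(\cW)=\mathbb{C}[w_a(m)\mid a,\ m\in\mathbb{Z}]\big/(\text{monomials whose positive indices $m$ have sum}>M).
\end{equation*}
By the PBW theorem, $\gr Q(V)$ is equal to the analogous ring $B(V)$ in variables $e_b(m)$, where $\{e_b\}$ is a basis of $\mathfrak{g}_0$. It is therefore enough to prove that the composite $\pi\colon B(\cW)\to\gr Q(\cW)\to B(V)$ is injective.

The ring homomorphism $\pi$ sends $w_a(m)$ to the coefficient of $t^m$ in $p_a(\sum_je(j)t^j)$. Grade both rings by the number of factors with nonzero index. Then $\pi$ does not lower this degree, and its degree-preserving part is the substitution
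\begin{equation*}
w_a(0)\mapsto p_a(e(0)),\qquad w_a(m)\mapsto\sum_b\frac{\partial p_a}{\partial e_b}(e(0))\,e_b(m)\quad(m\neq0).
\end{equation*}
The Jacobian matrix of these polynomials is block triangular, with diagonal blocks $(\partial p_a/\partial e_b)$. By Lemma~\ref{jac}, they are algebraically independent. The substitution also preserves the sum of the positive indices, so it is injective on $B(\cW)$. Considering lowest degree terms, we conclude that $\pi$ is injective.
\end{proof}

\end{document}
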